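\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\bg}{\mathbf g}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{Multisolitons for the cubic NLS and KdV and their fast and stable evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N$-soliton solutions of the focusing cubic Nonlinear Schr\"odinger
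equation (NLS) and of the Korteweg-de Vries equation (KdV) are explicit, yet
in practice their evaluation takes a number of digits which grows in
proportion to $N$. We prove that (i) $O(N^2)$ operations with logarithmically
many digits are enough, and (ii) a randomized algorithm needs only a nearly
linear number of bit operations. For KdV this holds for all norming constants.
For NLS it holds when the phases are random, as in a soliton gas, and for all
norming constants in the sense of backward stability. An example shows that
for NLS some qualification of this kind is necessary.

The proofs rely on an iterated B\"acklund transform, performed after the poles
have been redistributed according to an approximate local minimum of a spin
energy. In this form every intermediate problem is well conditioned.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

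This article is about the multisoliton solutions of the focusing cubic
Nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
iu_t+u_{xx}+2|u|^2u=0
\end{equation}
and of the Korteweg-de Vries equation (KdV)
\begin{equation}\label{kdv}
u_t+6uu_x+u_{xxx}=0
\end{equation}
on the real line. Solutions with a large number $N$ of solitons are the
standard numerical model of a soliton gas, see the survey \cite{Suret}. They
are given by finite formulas, but these involve cancellations between
exponentially large terms, and simulations are carried out in arbitrary
precision arithmetic. This raises the following question:

\medskip
{\bf How many digits, and how much work, does it take to evaluate an
$N$-soliton solution?}
\medskip

Suppose that the sizes of the parameters, the inverse spacing of the
eigenvalues and the desired accuracy are polynomial in $N$. Then our answer
has two parts:

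\begin{description}
\item[I. Precision] $O(N^2)$ operations with $O(\log N)$ digits suffice.
\item[II. Speed] With randomization, $N(\log N)^{O(1)}$ bit operations suffice.
\end{description}

For KdV there is no restriction on the positions of the solitons. For NLS the
phases must either be random, or be perturbed slightly by the algorithm. We
now introduce the notation needed for precise statements.

\subsection{Multisolitons and the dressing method}
Let $z_1,\dots,z_N$ be distinct points with $\eta_j=\im z_j>0$, and let
$w_j\in\C\setminus\{0\}$. Set
\[
\psi_j=(1,w_j)^T,\qquad b_j(z)=\frac{z-z_j}{z-\bar z_j}.
\]
Starting with the $2\times2$ matrix $B^{(0)}=I$, the dressing method defines
\begin{equation}\label{dressing}
B^{(k)}(z)=\big(I-P_k+b_k(z)P_k\big)B^{(k-1)}(z),
\end{equation}
where $P_k$ is the orthogonal projection onto $B^{(k-1)}(z_k)\psi_k$. The
rational function $B=B^{(N)}$ has no poles in the closed upper half-plane, and
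\begin{equation}\label{Bprop}
B(z_j)\psi_j=0,\qquad \det B=\prod_j b_j,\qquad B(z)B(\bar z)^*=I,\qquad
B(\infty)=I.
\end{equation}
We denote
\begin{equation}\label{Qdef}
Q(\bz,\bw)=2i\lim_{z\to\infty}zB_{12}(z)=4\sum_{k=1}^N\eta_k(P_k)_{12}.
\end{equation}
The $N$-soliton solution of \eqref{nls} with eigenvalues $z_j$ and norming
constants $\gamma_j\ne0$ is, see \cite{ZS,FT},
\begin{equation}\label{nls-sol}
u(t,x)=Q(\bz,\bw(t,x)),\qquad w_j(t,x)=\gamma_je^{2ixz_j+4itz_j^2}.
\end{equation}
Replacing $4tz_j^2$ by $8tz_j^3$ gives the multisolitons of the complex
focusing mKdV equation. Everything we prove for \eqref{nls-sol} applies to
these as well.

The $N$-soliton solution of \eqref{kdv} is determined by distinct
$\kappa_j>0$ and by $\gamma_j>0$, see \cite{GGKM}:
\begin{equation}\label{kdv-sol}
u=2\partial_x^2\log\tau,\qquad
\tau=\det\Big(\delta_{jk}+\frac{\sqrt{c_jc_k}}{\kappa_j+\kappa_k}\Big),\qquad
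c_j=\gamma_je^{-2\kappa_jx+8\kappa_j^3t}.
\end{equation}
In this case we write $z_j=i\kappa_j$.

\subsection{The cost of a computation}
An algorithm may read as many binary digits of its real inputs as it can
afford. The numbers $w_j$ and $\gamma_j$ are given through their logarithms.
An \emph{operation on $q$-bit numbers} is an arithmetic operation, a comparison
or the evaluation of an elementary function, carried out with $q$ binary
digits. It takes $q^{O(1)}$ bit operations. All implicit constants are
absolute.

We use a single integer $p\geq2$ to measure both the input and the accuracy.

\begin{definition}
The eigenvalues $\bz$ have \emph{size $p$} if
\[
N\le2^p,\qquad |z_j|\le2^p,\qquad \eta_j\ge2^{-p},\qquad
|z_j-z_k|\ge2^{-p}\quad(j\ne k).
\]
\end{definition}

Distinct eigenvalues written with $p$ binary digits have size $O(p)$.
Independent samples from a bounded density on a fixed segment or bounded
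domain have size $O(\log N)$ with high probability.

\subsection{The main results}
We begin with random phases.

\begin{theorem}\label{t:random}
Let $\bz$ have size $p$, and let the moduli $|w_j|$ be given, with
$|\log|w_j||\le2^p$. Assume that the arguments of the $w_j$ are independent
and have densities bounded by $2^p$. Then $Q(\bz,\bw)$ can be computed with
error at most $2^{-p}$, with probability at least $1-2^{-p}$,

a) by a deterministic algorithm using $O(N^2)$ operations on $O(p)$-bit numbers;

b) by a randomized algorithm using $Np^{O(1)}$ bit operations.
\end{theorem}

If the $\gamma_j$ have independent uniform phases, then so do the $w_j(t,x)$
at each point $(t,x)$. Random eigenvalues and moduli are covered by
conditioning, and the gas may be arbitrarily dense. For deterministic norming
constants the algorithm can supply the randomness.

\begin{theorem}\label{t:backward}
Let $\bz$ have size $p$, let $|\log\gamma_j|\le2^p$, and let $\Omega$ be a set
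of at most $2^p$ points $(t,x)$ with $|t|,|x|\le2^p$. Choose $\vartheta_j$
independently and uniformly in $[-2^{-p},2^{-p}]$, and let $\tilde u$ be the
solution \eqref{nls-sol} with norming constants $\gamma_je^{i\vartheta_j}$.
With probability at least $1-2^{-p}$, all values of $\tilde u$ on $\Omega$ can
be computed with error at most $2^{-p}$. The cost per point is as in either
part of Theorem~\ref{t:random}.
\end{theorem}

Thus the output approximates one exact $N$-soliton solution, whose eigenvalues
and position parameters are the prescribed ones, and whose phases are within
$2^{-p}$ of the prescribed ones. The perturbation cannot simply be omitted. In
Section~\ref{s:example} we give eigenvalues of size $O(\log N)$ for which a
change of one phase by at most $8N4^{-N}$ changes $Q$ by $2\sqrt2N$. For KdV
there is no such obstruction.

\begin{theorem}\label{t:kdv}
Let $z_j=i\kappa_j$ have size $p$, and let $|t|,|x|,|\log\gamma_j|\le2^p$.
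Then the value $u(t,x)$ in \eqref{kdv-sol} can be computed with error at most
$2^{-p}$

a) by a deterministic algorithm using $O(N^2)$ operations on $O(p)$-bit numbers;

b) with probability at least $1-2^{-p}$, by a randomized algorithm using
$Np^{O(1)}$ bit operations.
\end{theorem}

We now compare these results with earlier work. Gelash and Agafontsev
\cite{GA} report that with $16$ digits the determinant formula for NLS fails
at about $N=10$, and the dressing method at about $N=30$. They introduced the
combination of dressing with high precision arithmetic which is now in common
use. For the analogous KdV scheme, Bonnemain, Doyon and El
\cite[Appendix C]{BDE} note that a rigorous stability analysis is missing, and
give $2N$ digits as a rule of thumb. This puts the cost of one value at order
$N^3$ bit operations. Prins and Wahls \cite{PW} found an $O(N^2)$ algorithm
for KdV which is much more accurate in experiments; we know of no error bound
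for it which is polynomial in $N$.

Ballew, Bilman and Trogdon \cite{BBT1,BBT2} avoid extended precision for a
class of continuum limits of multisolitons. They describe it as still required
for superpositions of many individual solitons. The stability theorem of Ni
and Ying \cite{NY} for the discrete nonlinear Fourier transform assumes
outerness, which excludes solitons. The general bounds in \cite{PT} for the
bit complexity of Cauchy linear systems are quadratic in the dimension.

The theorems above improve on this in three ways:
\begin{itemize}
\item The error bounds are proved, and hold for all soliton positions.
\item The number of digits drops from order $N$ to order $\log N$, with the
operation count of the dressing method.
\item The bit complexity becomes optimal up to the power of $p$.
\end{itemize}
The results are asymptotic. We have neither optimized the constants nor
implemented the algorithms, and we do not treat multiple eigenvalues.

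\subsection{The B\"acklund transform with flipped poles}
In the Riemann-Hilbert problem for a multisoliton, each pole can be placed in
either column. This gives $2^N$ equivalent linear systems, indexed by signs
$\sigma_j=\pm1$. Flipping poles is a known device in asymptotic analysis
\cite{DKKZ,KMM} and in numerical inverse scattering \cite{TOD}. We choose the
signs by approximately minimizing, with respect to single flips, a discrete
version of the Lax-Levermore energy \cite{LL}. This is also a maximum volume
principle, comparable to the one in \cite{MP}.

Such a choice bounds the entries of the system. The main point is that it also
allows us to bound the inverses of all its leading principal submatrices. For
KdV this follows from positivity. For NLS we use the symmetry of the iterated
B\"acklund transform in the solitons, together with the positivity of a Gram
matrix; compare the uniform bounds of Koch and Tataru \cite{KT} for the soliton
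addition map. We combine these with an average over one phase, in the manner
of Wegner \cite{Wegner}. Random perturbations are used for similar purposes in
\cite{SST,BGKS}.

\subsection{An outline of the paper}
Section~\ref{s:schur} identifies the B\"acklund transform with a Schur
complement, and Section~\ref{s:flip} derives the flipped formulas. The signs
are found in Section~\ref{s:signs}. In Section~\ref{s:regular} we prove that
the resulting systems are well conditioned, and in Section~\ref{s:rounding} we
solve them in finite precision. The proofs of the theorems are assembled in
Section~\ref{s:proofs}. The last section contains the ill conditioned example.

\section{The B\"acklund transform as a Schur complement}\label{s:schur}

The algebra in this section is the familiar one for integrable kernels
\cite{IIKS} and Cauchy-like matrices \cite{GKO}. For $f,g\in\C^2$ we write
$f\wedge g=f_1g_2-f_2g_1=f^TJg$.

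\begin{definition}
A \emph{system} $\D$ on an ordered set of $n$ indices consists of distinct
nodes $\zeta_\alpha\in\C$, vectors $g_\alpha\in\C^2$ and numbers
$d_\alpha\in\C$. Its matrix is the symmetric matrix $A$ with
\[
A_{\alpha\alpha}=d_\alpha,\qquad
A_{\alpha\beta}=\frac{g_\alpha\wedge g_\beta}{\zeta_\alpha-\zeta_\beta}
\quad(\alpha\ne\beta).
\]
Let $\bg$ be the $n\times2$ matrix with rows $g_\alpha^T$. If $A$ is
invertible, the \emph{solution} of $\D$ is $X=A^{-1}\bg$, with rows
$X_\alpha^T$. We then define the $2\times2$ matrices $Y$ and $M(z)$ by
\begin{equation}\label{Mdef}
Y=\bg^TX,\qquad
M(z)f=f-\sum_\alpha\frac{f\wedge g_\alpha}{z-\zeta_\alpha}X_\alpha.
\end{equation}
\end{definition}

Split the indices into two sets $U$ and $V$. We write $X^U$ and $M^U$ for the
objects associated to the restriction of $\D$ to $U$.

\begin{lemma}\label{l:schur}
Assume that $A_{UU}$ is invertible.

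a) For distinct $\alpha,\beta\in U$ we have
$(A_{UU}^{-1})_{\alpha\beta}
=-(X^U_\alpha\wedge X^U_\beta)/(\zeta_\alpha-\zeta_\beta)$.

b) The Schur complement $\tilde A=A_{VV}-A_{VU}A_{UU}^{-1}A_{UV}$ is the matrix
of the system $\tilde\D$ on $V$ with the same nodes and with
\begin{equation}\label{forward}
\tilde g_\beta=M^U(\zeta_\beta)g_\beta,\qquad
\tilde d_\beta=d_\beta-\tilde g_\beta\wedge(M^U)'(\zeta_\beta)g_\beta.
\end{equation}
Moreover $\tilde\bg=\bg_V-A_{VU}X^U$.

c) If $\tilde A$ is invertible, and $\tilde X,\tilde M$ are associated to
$\tilde\D$, then the solution of $\D$ is
\begin{equation}\label{backward}
X_\beta=\tilde X_\beta\quad(\beta\in V),\qquad
X_\alpha=\tilde M(\zeta_\alpha)X^U_\alpha\quad(\alpha\in U).
\end{equation}
\end{lemma}

\begin{proof}
With $Z=\diag(\zeta_\alpha)$ we have
\begin{equation}\label{displacement}
ZA-AZ=\bg J\bg^T.
\end{equation}
Restricting to $U$ and multiplying on both sides by $A_{UU}^{-1}$ gives
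\begin{equation}\label{displacement2}
A_{UU}^{-1}Z_U-Z_UA_{UU}^{-1}=X^UJ(X^U)^T,
\end{equation}
which is part (a).

For (b), let $R=A_{UU}^{-1}A_{UV}$ and $W=(-R^T,\ I)$. Then $WA=(0,\ \tilde A)$,
and $W\bg=\bg_V-A_{VU}X^U=\tilde\bg$ by \eqref{Mdef}. Multiplying
\eqref{displacement} by $W$ and $W^T$ we obtain
$Z_V\tilde A-\tilde AZ_V=\tilde\bg J\tilde\bg^T$. This identifies the
off-diagonal entries. For the diagonal, fix $\beta\in V$ and set
\[
a(z)=\Big(\frac{g_\beta\wedge g_\alpha}{z-\zeta_\alpha}\Big)_{\alpha\in U},
\qquad m(z)=M^U(z)g_\beta.
\]
Adjoin to $V$ an index with node $z$ and vector $g_\beta$. The off-diagonal
formula for this index and $\beta$ reads
\[
a(\zeta_\beta)^TA_{UU}^{-1}a(z)=\frac{m(\zeta_\beta)\wedge m(z)}{z-\zeta_\beta}.
\]
Letting $z\to\zeta_\beta$ we get the formula for $\tilde d_\beta$.

For (c), block elimination gives $X_V=\tilde X$ and $X_U=X^U-R\tilde X$. From
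\eqref{displacement} and \eqref{displacement2} we compute
\[
Z_UR-RZ_V=X^UJ\bg_V^T-X^UJ(X^U)^TA_{UV}=X^UJ\tilde\bg^T.
\]
Hence $R_{\alpha\beta}=(X^U_\alpha\wedge\tilde g_\beta)/(\zeta_\alpha-\zeta_\beta)$,
and \eqref{backward} follows.
\end{proof}

The passage from $\D$ to $\tilde\D$ is the B\"acklund transform with poles at
the nodes in $U$. Our algorithms iterate it, and they will be accurate on the
following class.

\begin{definition}
Let $K\ge2$. A system is \emph{$K$-regular} if
\[
n\le K,\qquad|\zeta_\alpha|\le1,\qquad
|\zeta_\alpha-\zeta_\beta|\ge K^{-1}\quad(\alpha\ne\beta),\qquad
|g_\alpha|,|d_\alpha|\le K,
\]
and every leading principal submatrix of $A$ has an inverse of norm at most $K$.
\end{definition}

\section{The flipped multisoliton formulas}\label{s:flip}

\subsection{The spin energy}
Let $G$ be the symmetric matrix with zero diagonal and with
\[
G_{jk}=-\log|b_k(z_j)|=\log\Big|\frac{z_j-\bar z_k}{z_j-z_k}\Big|>0
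\qquad(j\ne k).
\]
Given $h\in\mathbb R^N$ and signs $\sigma\in\{\pm1\}^N$ we define
\[
E(\sigma)=\tfrac12h\cdot\sigma+\tfrac14\sigma\cdot G\sigma,\qquad
\phi(\sigma)=h+G\sigma,\qquad
r_j(\sigma)=\sqrt{2\eta_j}\,e^{\sigma_j\phi_j(\sigma)/2}.
\]
We write $\one=(1,\dots,1)$, and $\sigma^{[T]}$ for the result of flipping the
signs in a set $T$. Expanding the quadratic form gives
\begin{equation}\label{flip}
E(\sigma)-E(\sigma^{[T]})=\sum_{j\in T}\sigma_j\phi_j(\sigma)
-2\sum_{j<k,\ j,k\in T}G_{jk}\sigma_j\sigma_k.
\end{equation}
In particular a flip of $\sigma_j$ lowers the energy by $\sigma_j\phi_j(\sigma)$.

\begin{definition}
Let $\Lambda\geq0$. The signs $\sigma$ are \emph{$\Lambda$-admissible} if
$\sigma_j\phi_j(\sigma)\le\Lambda$ for all $j$.
\end{definition}

\subsection{The NLS system}
Here we take $h_j=\log|w_j|$. For arbitrary signs $\sigma$ let
\begin{equation}\label{omega}
\omega_j=w_j\prod_{k\ne j}b_k(z_j)^{-\sigma_k},\qquad\text{so that}\quad
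\log|\omega_j|=\phi_j(\sigma).
\end{equation}
For $g\in\C^2$ we set $g^\sharp=(-\bar g_2,\bar g_1)^T$. This operation is
antilinear, and
\begin{equation}\label{sharp}
g^{\sharp\sharp}=-g,\qquad f^\sharp\wedge g^\sharp=\overline{f\wedge g},\qquad
g\wedge g^\sharp=|g|^2.
\end{equation}
The \emph{NLS system} has the $2N$ indices $1,1',2,2',\dots,N,N'$, in this
order, and is given by
\begin{equation}\label{nls-system}
\begin{gathered}
\zeta_j=z_j,\qquad
g_j=\begin{cases}r_je_2&\text{if }\sigma_j=1,\\ r_je_1&\text{if }\sigma_j=-1,\end{cases}
\qquad d_j=-i\sigma_je^{-i\sigma_j\arg\omega_j},\\
\zeta_{j'}=\bar z_j,\qquad g_{j'}=g_j^\sharp,\qquad d_{j'}=\bar d_j.
\end{gathered}
\end{equation}

\begin{proposition}\label{p:nls}
For any signs $\sigma$ for which the matrix of the NLS system is invertible,
we have $Q(\bz,\bw)=2iY_{11}$.
\end{proposition}

\begin{proof}
Let $b_\pm=\prod_{\sigma_k=\pm1}b_k$ and $N(z)=B(z)\diag(b_+,b_-)^{-1}$. By
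\eqref{Bprop} we have $\det N(z)=1$, $N(\infty)=I$ and $N(z)N(\bar z)^*=I$.
Therefore
\begin{equation}\label{Nsym}
N(\bar z)f^\sharp=(N(z)f)^\sharp.
\end{equation}
In the closed upper half-plane the only poles are simple poles at the $z_j$.
We compute the residues from $B(z_j)e_1=-w_jB(z_j)e_2$ and
$b_j'(z_j)=(2i\eta_j)^{-1}$. If $\sigma_j=1$, then the second column is regular
at $z_j$ and
\[
\Res_{z=z_j}N(z)e_1=-2i\eta_j\omega_j\,N(z_j)e_2.
\]
If $\sigma_j=-1$, then the first column is regular and
\[
\Res_{z=z_j}N(z)e_2=-2i\eta_j\omega_j^{-1}\,N(z_j)e_1.
\]
Since $r_j^2=2\eta_j|\omega_j|^{\sigma_j}$, both cases can be written, with
$\alpha=j$, as
\[
\Res_{z=\zeta_\alpha}N(z)f=-(f\wedge g_\alpha)\,x_\alpha,\qquad
x_\alpha:=d_\alpha^{-1}N(\zeta_\alpha)g_\alpha.
\]
By \eqref{Nsym} and \eqref{sharp} the same holds for $\alpha=j'$, and there
are no other poles. Hence
\[
N(z)f=f-\sum_\beta\frac{f\wedge g_\beta}{z-\zeta_\beta}x_\beta.
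\]
Taking $f=g_\alpha$ and $z\to\zeta_\alpha$ we obtain
$\sum_\beta A_{\alpha\beta}x_\beta=g_\alpha$, so $x_\alpha=X_\alpha$. Finally
$zN_{12}(z)\to\sum_\alpha g_{\alpha,1}X_{\alpha,1}=Y_{11}$ as $z\to\infty$, and
$zB_{12}(z)$ has the same limit.
\end{proof}

\subsection{The KdV system}
Here we take
\begin{equation}\label{hkdv}
h_j=\log\frac{c_j}{2\kappa_j}-\sum_kG_{jk},\qquad\text{so that}\quad
r_j(\one)^2=c_j.
\end{equation}
For arbitrary signs let $\nu_j=\sigma_j\kappa_j$. The \emph{KdV system} has $N$
indices and is given by
\[
\zeta_j=\kappa_j^2,\qquad g_j=r_j(\nu_j,1)^T,\qquad
d_j=\sigma_j+\frac{r_j^2}{2\nu_j}.
\]
Its matrix is
\begin{equation}\label{Akdv}
A_{jk}=\sigma_j\delta_{jk}+\frac{r_jr_k}{\nu_j+\nu_k}.
\end{equation}

\begin{proposition}\label{p:kdv}
For any signs $\sigma$ the matrix \eqref{Akdv} is invertible, and
$u=4Y_{12}-2Y_{22}^2$.
\end{proposition}

\begin{proof}
We have $(\nu_j-\nu_k)^2/(\nu_j+\nu_k)^2=e^{-2\sigma_j\sigma_kG_{jk}}$. Expanding
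in principal minors, and using the Cauchy determinant and \eqref{flip}, we get
\[
\det(\diag(\sigma)A)=\sum_T\prod_{j\in T}\frac{r_j^2}{2\kappa_j}
\prod_{j<k,\ j,k\in T}\Big(\frac{\nu_j-\nu_k}{\nu_j+\nu_k}\Big)^2
=e^{E(\sigma)}\sum_Te^{-E(\sigma^{[T]})}>0.
\]
The last sum does not depend on $\sigma$, and for $\sigma=\one$ the left hand
side is $\tau$. For fixed $\sigma$ the energy is affine in $x$. It follows that
$u=2\partial_x^2\log|\det A|$.

Now $\partial_xr_j=-\nu_jr_j$, so $\partial_xA=-rr^T$. Hence
$\partial_x\log|\det A|=-r^TA^{-1}r=-Y_{22}$, and one more derivative gives
$2Y_{12}-Y_{22}^2$.
\end{proof}

\section{The choice of the signs}\label{s:signs}

In this section and the next one we assume that
\begin{equation}\label{normal}
\bz\text{ has size }p,\qquad|z_j|\le1,\qquad|h_j|\le2^p.
\end{equation}
The algorithms below use only $\bz$ and $h$. In particular, in the NLS case
they never look at the phases of the $w_j$.

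\subsection{A quadratic algorithm}
The first stage of our algorithm is the greedy method for maximizing a volume,
and the bound for it is of the type proved in \cite{CM}.

\begin{proposition}\label{p:greedy}
One can find $(p+2)$-admissible signs deterministically, using $O(N^2)$
operations on $O(p)$-bit numbers.
\end{proposition}

\begin{proof}
Compute the $h_j$ and $G_{jk}$ with errors at most $1/N$. Exact sums of these
approximations give numbers $\hat\phi_j$ with $|\hat\phi_j-\phi_j(\sigma)|\le1$,
which are updated after a flip in $O(N)$ operations. We start from
$\sigma=\one$ and proceed in two stages.
\begin{enumerate}
\item While some $j$ with $\sigma_j=1$ has $\hat\phi_j>0$, flip the one with
the largest $\hat\phi_j$.
\item While some $j$ has $\sigma_j\hat\phi_j>p+1$, flip it.
\end{enumerate}
The final signs are $(p+2)$-admissible. The first stage flips a set $S$ of at
most $N$ signs. Each flip in the second stage lowers $E$ by at least $p$. Thus
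it suffices to show that
\begin{equation}\label{gap}
E(\one^{[S]})-\min E\le N\log(2e^3N)=O(Np).
\end{equation}

Consider the matrix $L_{jk}=ir_j(\one)r_k(\one)/(z_j-\bar z_k)$. It is positive
definite, being the Gram matrix of the functions $r_j(\one)e^{iz_js}$ in
$L^2(0,\infty)$. By the Cauchy determinant and \eqref{flip}, its principal
minors are
\[
\det L_{TT}=e^{E(\one)-E(\one^{[T]})}.
\]
Hence, after elimination of the indices in $T$, the $j$-th diagonal entry is
$e^{\phi_j(\one^{[T]})}$.

Run the Cholesky elimination with the indices of $S$ in the order in which they
were flipped, and after that always pivot on the largest diagonal entry. Every
pivot $\delta_k$ is at least $e^{-2}$ times the largest remaining diagonal
entry. By positivity this gives $L=W\diag(\delta_k)W^*$ with $|W_{jk}|\le e$.
The pivots from the first stage are at least $e^{-1}$ and have product
$\det L_{SS}$, while the later ones are at most $e$. The Cauchy-Binet formula
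and Hadamard's inequality now yield, for every $T$,
\[
\det L_{TT}\le2^N(e^2N)^N\prod_k\max\{1,\delta_k\}\le(2e^3N)^N\det L_{SS}.
\]
This is \eqref{gap}.
\end{proof}

\subsection{Fast summation}
We need the following simple version of the multipole method \cite{GR}.

\begin{lemma}\label{l:multipole}
Let $n\le2^q$ nodes $\zeta_\alpha$ in the closed unit disc be
$2^{-q}$-separated, and let them carry charges $|a_\alpha|\le2^q$. Assume that
nodes and charges are $O(q)$-bit dyadic numbers. After $nq^{O(1)}$ bit
operations of preparation, each of the following takes $q^{O(1)}$ bit
operations:

a) changing one charge;

b) evaluating $\sum_{\alpha\ne\beta}a_\alpha f(\zeta_\beta-\zeta_\alpha)$ for
one $\beta$, with error at most $2^{-q}$. Here $f(z)$ may be $z^{-1}$ or
$z^{-2}$; or $\log|z|$ if the charges are real; or $\arg z$, modulo $2\pi$, if
the charges are integers.
\end{lemma}

\begin{proof}
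We use the half-open dyadic squares of side $\ell=2^{-l}$, $0\le l\le q+2$. For
each square which contains a node, with center $c$, we store the exact moments
$\sum a_\alpha(\zeta_\alpha-c)^m$ over its nodes, for $0\le m\le Cq$. A change
of one charge affects $q+3$ squares.

Call a square far from $\zeta_\beta$ if it is neither equal nor adjacent to the
square of the same side which contains $\zeta_\beta$. Every other node lies in
a far square of the smallest side. So the maximal far squares partition the
other nodes, and there are at most $27$ of them for each side. In a far square
we have
\[
|\zeta_\alpha-c|\le\ell/\sqrt2<\tfrac12\cdot\tfrac32\ell\le\tfrac12|\zeta_\beta-c|.
\]
Thus the Taylor series of $f(\zeta_\beta-\zeta_\alpha)$ in $\zeta_\alpha-c$
converges geometrically. If $C$ is large, its first $Cq$ terms give the
required accuracy, and their sum over the square is determined by the moments.
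\end{proof}

Sums involving $G_{jk}$ or $\arg b_k(z_j)$ are of this form. One places opposite
charges at $z_k$ and $\bar z_k$, and removes the contribution of $\bar z_j$.

\subsection{A nearly linear algorithm}
We now relax the signs to the cube, minimize by random coordinate descent
\cite{Nesterov}, and round back by pivotal sampling \cite{DT}.

\begin{proposition}\label{p:fast-signs}
There is a randomized algorithm which uses $Np^{O(1)}$ bit operations and
returns $O(p^2)$-admissible signs with probability at least $1-2^{-p-1}$.
\end{proposition}

\begin{proof}
Rounding $\bz$ and $h$ to $O(p)$ digits changes each $\phi_j$ by less than $1$.
After increasing $p$ by one we may therefore assume that they are dyadic. Each
random choice below can be simulated by $O(p)$ fair bits, with a total
variation error $2^{-Cp}$ which is negligible.

\medskip
\emph{1. Convexity.} Let $D=p+2$. Then $0\le G_{jk}\le D$, and we claim that
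$G+DI\ge0$. We use Onsager's argument \cite{Onsager}. Spread a unit charge
uniformly over the circle of radius $2^{-p-1}$ about each $z_j$. The Green
function $\log|z-\bar z'|-\log|z-z'|$ of the upper half-plane is a positive
definite kernel. By the mean value property, the mutual energies of our charges
are $G_{jk}$, and their self-energies are $\log(2^{p+2}\eta_j)\le D$. This
proves the claim.

Consequently the function
\[
F(y)=h\cdot y+\tfrac12y\cdot Gy+D|y|^2,\qquad y\in[-1,1]^N,
\]
has Hessian at least $DI$, and $\partial_j^2F=2D$. Let $y^*$ be its minimizer.

\medskip
\emph{2. Coordinate descent.} Start from $y=0$. At each step choose $j$
uniformly, and minimize $F$ over $y_j\in[-1,1]$. With $v=y^*-y$, this is at
least as good as adding $v_j/2$ to $y_j$. The expected change of $F$ is thus at
most
\[
\frac1{2N}\Big(\nabla F(y)\cdot v+\frac D2|v|^2\Big)
\le-\frac1{2N}\big(F(y)-F(y^*)\big).
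\]
The new $y_j$ is the point of $[-1,1]$ closest to $y_j-\partial_jF(y)/(2D)$. By
Lemma~\ref{l:multipole} we can compute it within $2^{-Cp}$, keeping it in
$[-1,1]$, at cost $p^{O(1)}$.

Both $F$ and $\nabla F$ are bounded by $2^{O(p)}$ on the cube. Hence, for large
$C$, after $O(Np)$ steps the expectation of $F(y)-F(y^*)$ is at most
$2^{-7p-3}$. We also have $F(y)-F(y^*)\ge\frac D2|y-y^*|^2$. By Markov's
inequality, outside an event of probability $2^{-p-3}$ we obtain
\begin{equation}\label{close}
\|y-y^*\|_{\ell^1}\le2^{-p-3}.
\end{equation}
From now on we fix such a $y$.

\medskip
\emph{3. Rounding.} We transform $y$ into a sign vector $\sigma$. Call an index
active if its current coordinate is not $\pm1$. We run through the dyadic
squares containing eigenvalues, from side $2^{-p-2}$ up to side $1$. As long as
the current square contains two active indices $a,b$, we move $(y_a,y_b)$ along
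the direction $(1,-1)$ to one of the two boundary points of $[-1,1]^2$ on this
line. The probabilities are chosen so that the mean is preserved. One of the
two indices then becomes inactive.

The smallest squares contain at most one eigenvalue. Any other square inherits
at most one active index from each child, so it requires at most three moves.
At the end $O(1)$ active indices remain, and we round each of them separately,
again preserving the mean. The total cost is $Np^{O(1)}$.

For fixed $j$, the quantity $\sum_kG_{jk}y_k$ is a martingale during this
process. A move in a square $R$ of side $\ell$ changes it by at most
$2|G_{ja}-G_{jb}|\le2D$. The gradient of $\log|z_j-\bar z|-\log|z_j-z|$ is
bounded by $2/|z_j-z|$ in the upper half-plane. So if $\dist(z_j,R)\ge\ell$, the
change is also at most $6\ell/\dist(z_j,R)$. There are $O(m)$ squares at
distance between $m\ell$ and $(m+1)\ell$, and $m\le2^{O(p)}$. The squares of our
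bounds therefore add up to $O(D^2+p)$ for each side $\ell$, and to $O(p^3)$ in
total. Azuma's inequality and a union bound over $j$ give
\begin{equation}\label{discrepancy}
\|G(\sigma-y)\|_{\ell^\infty}\le Cp^2
\end{equation}
outside an event of probability $2^{-p-3}$.

\medskip
\emph{4. Admissibility.} If $y_j^*=\pm1$, then $\sigma_j\ne y_j^*$ with
probability $|y_j-y_j^*|/2$, because $\sigma_j$ has mean $y_j$. By
\eqref{close}, outside an event of probability $2^{-p-4}$ this happens for no
$j$. At the minimizer we have $\partial_jF(y^*)=0$ if $|y_j^*|<1$, and
$y_j^*\partial_jF(y^*)\le0$ otherwise. Thus $\sigma_j\partial_jF(y^*)\le0$ for
all $j$. Since
\[
\phi(\sigma)=\nabla F(y^*)-2Dy^*+G(y-y^*)+G(\sigma-y),
\]
the bounds \eqref{close} and \eqref{discrepancy} yield
$\sigma_j\phi_j(\sigma)\le2D+1+Cp^2$.
\end{proof}

\section{The regularity of the flipped systems}\label{s:regular}

Assume \eqref{normal}, and let $\sigma$ be $\Lambda$-admissible. Then
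$r_j^2\le2e^\Lambda$. For both systems of Section~\ref{s:flip}, all conditions
in the definition of $K$-regularity hold with $\log K=O(p+\Lambda)$, except
possibly the bound for the inverses. In particular $\|A\|\le2^{O(p+\Lambda)}$.
It remains to bound the inverses.

\begin{proposition}\label{p:reg-kdv}
The KdV system is $K$-regular with $\log K=O(p+\Lambda)$.
\end{proposition}

\begin{proof}
By \eqref{Akdv}, the symmetric part of $\diag(\sigma)A-I$ has entries
$r_jr_k/(\kappa_j+\kappa_k)$ if $\sigma_j=\sigma_k$, and zero otherwise. This is
a direct sum of two Gram matrices, so $v\cdot\diag(\sigma)Av\ge|v|^2$ for real
$v$. Hence every principal submatrix of $A$ has an inverse of norm at most $1$.
\end{proof}

\begin{proposition}\label{p:reg-nls}
Fix $\bz$, the moduli $|w_j|$ and the signs $\sigma$, and let the arguments of
the $w_j$ be independent with densities at most $2^p$. Then, with probability at
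least $1-2^{-p-1}$, the NLS system is $K$-regular with $\log K=O(p+\Lambda)$.
\end{proposition}

\begin{proof}
In \eqref{nls-system} the nodes and vectors are deterministic. The $d_j$ are
independent points on the unit circle, with densities at most $2^p$.

Group each index $j$ with $j'$. By \eqref{sharp}, all $2\times2$ blocks of $A$
and of $\bg$ are quaternions, that is, matrices of the form
\[
\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}.
\]
Such a matrix is $(|a|^2+|b|^2)^{1/2}$ times a unitary one. The block structure
is preserved by sums, products and inverses.

For $T\subset\{1,\dots,N\}$ let $A[T]$ be the principal submatrix with indices
$j,j'$, $j\in T$. Fix $j\in T$, and suppose that $A[T\setminus\{j\}]$ is
invertible. We add the $j$-th soliton last. By Lemma~\ref{l:schur}(b) and
\eqref{sharp}, the Schur complement of $A[T\setminus\{j\}]$ in $A[T]$ is
\[
S=\begin{pmatrix}d_j-a&-i\rho\\-i\rho&\overline{d_j-a}\end{pmatrix},\qquad
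\rho=\frac{|\tilde g_j|^2}{2\eta_j},
\]
where $a=a(T,j)$ depends only on the $d_k$ with $k\ne j$. Since $d_j\ne a$ almost
surely, induction on $|T|$ shows that all $A[T]$ are almost surely invertible.

The $j$-th diagonal block of $A[T]^{-1}$ is $S^{-1}$, which has norm at most
$|d_j-a|^{-1}$. The $j$-th block of the solution $X$ of the system restricted
to $T$ is $S^{-1}$ times the quaternion with first row $\tilde g_j^T$. Therefore
\begin{equation}\label{Xbound}
|X_j|^2=|X_{j'}|^2=\frac{2\eta_j\rho}{|d_j-a|^2+\rho^2}\le\frac1{|d_j-a|}.
\end{equation}
The point of \eqref{Xbound} is that the size of $\tilde g_j$, which reflects
the influence of all the other solitons, has dropped out.

A disc of radius $\lambda$ meets the unit circle in an arc of length at most
$2\pi\lambda$. Conditioning on the other phases we get
\[
\mathbb P\big(|d_j-a(T,j)|\le\lambda\big)\le2\pi2^p\lambda.
\]
We take $\lambda=2^{-4p-4}$, and apply this to the at most $2^{2p}$ pairs with
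$T=\{1,\dots,k\}$ and $j\le k$. With probability at least $1-2^{-p-1}$ we have
$|d_j-a(T,j)|>\lambda$ for all of them.

On this event the diagonal entries of $A[T]^{-1}$ are at most $\lambda^{-1}$. By
Lemma~\ref{l:schur}(a) and \eqref{Xbound}, the other entries are at most
$2^p\lambda^{-1}$. So the leading principal submatrices of even order have
inverses of norm at most $2^{6p+5}$.

A leading submatrix of order $2k-1$ is obtained by bordering the one of order
$2k-2$. The corresponding pivot is $d_k-a(\{1,\dots,k\},k)$, which exceeds
$\lambda$ in modulus. By block inversion, its inverse has norm at most
$2^{O(p)}(1+\|A\|)^2$.
\end{proof}

\section{The iterated B\"acklund transform in finite precision}\label{s:rounding}

Here we show that regular systems can be solved with few digits.

\begin{theorem}\label{t:solve}
For a $K$-regular system with $n$ indices, the matrix $Y$ can be computed with
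error at most $K^{-1}$

a) using $O(n^2)$ operations on $O(\log K)$-bit numbers;

b) using $n(\log K)^{O(1)}$ bit operations, given $O(\log^2K)$ digits of the data.
\end{theorem}

Throughout the proof, $K^{O(1)}$ denotes a fixed power of $K$. The exponent does
not depend on the step of the algorithm.

\subsection{One pole at a time}
\begin{proof}[Proof of Theorem~\ref{t:solve}(a)]
Number the indices $1,\dots,n$ and start with $Y=0$. For $\alpha=1,\dots,n$ we
add $g_\alpha g_\alpha^T/d_\alpha$ to $Y$, and for every $\beta>\alpha$ we set
\begin{equation}\label{step}
\ell=\frac{g_\beta\wedge g_\alpha}{\zeta_\beta-\zeta_\alpha},\qquad
g_\beta\leftarrow g_\beta-\frac{\ell}{d_\alpha}g_\alpha,\qquad
d_\beta\leftarrow d_\beta-\frac{\ell^2}{d_\alpha}.
\end{equation}
To a state of the algorithm we associate the bordered matrix
\[
\begin{pmatrix}A&\bg\\\bg^T&-Y\end{pmatrix},
\]
formed from the current data on the remaining indices. By
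Lemma~\ref{l:schur}(b), an exact step performs one step of Gaussian elimination
on this matrix. If $\A$ is the bordered matrix of the exact initial data, then
exact elimination ends with $-\bg^TA^{-1}\bg$.

Now let the data be given within $\varepsilon$, and let each arithmetic
operation have error at most $\varepsilon(1+|\text{result}|)$. This covers both
fixed and floating point arithmetic. Let $\A_\alpha$ be the bordered matrix of
the computed state after $\alpha$ steps, formed with the rounded nodes. Then
$\A_0=\A+\Delta_0$ with $\|\Delta_0\|\le K^{O(1)}\varepsilon$.

Let $\Delta_\alpha$ be the difference between $\A_\alpha$ and the result of an
exact step applied to $\A_{\alpha-1}$, extended by zero in the first $\alpha$
rows and columns. By induction, $\A_\alpha$ is the Schur complement of the
leading $\alpha\times\alpha$ block in
\[
\A+\Delta_0+\dots+\Delta_\alpha.
\]
Suppose that $\alpha<n$ and $\|\Delta_0\|+\dots+\|\Delta_\alpha\|\le1/(2K)$. Then
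the leading blocks of this matrix of order at most $n$ have inverses of norm at
most $2K$. Hence $\|\A_\alpha\|\le K^{O(1)}$, which bounds all stored quantities.
The reciprocal of the next pivot is an entry of one of these inverses, so it is
at most $2K$.

Each update in the next step is thus a fixed rational expression in quantities
bounded by $K^{O(1)}$, with denominators at least $1/(2K)$. It follows that
$\|\Delta_{\alpha+1}\|\le K^{O(1)}\varepsilon$, with a bound which is independent
of $\alpha$.

As $n\le K$, for $\varepsilon=K^{-C}$ with large $C$ the supposition holds at
every step. The output is then minus the final Schur complement of a matrix
within $K^{O(1)}\varepsilon$ of $\A$. Since $\|A^{-1}\|\le K$ and
$\|\A\|\le K^{O(1)}$, its error is at most $K^{O(1)}\varepsilon$. For large $C$
this is at most $K^{-1}$.
\end{proof}

\subsection{Half of the poles at a time}
The next algorithm is a recursive elimination of the type introduced in
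\cite{Morf,BA}.

\begin{proof}[Proof of Theorem~\ref{t:solve}(b)]
Rounding the nodes to $O(\log K)$ digits preserves regularity, with $2K$ in place
of $K$, and changes $Y$ by as small a power of $K$ as we wish. So we regard the
nodes as exact. Differences of systems and of solutions are measured in the
maximum norm.

For an interval $H$ of indices, let $\D_H$ be the system obtained by eliminating
all indices before $H$, and then restricting to $H$. The inverse of its matrix
is a block of the inverse of a leading principal submatrix of $A$, and hence has
norm at most $K$. Its data and its solution are bounded by $K^{O(1)}$.

Split $H$ into its two halves $U$ and $V$, with $U$ first. Then $\D_H$ restricts
to $\D_U$, and its B\"acklund transform with respect to $U$ is $\D_V$. Consider
the following maps:
\begin{itemize}
\item $\mathcal S$, which takes a system to its solution;
\item $\Phi$, which takes a system on $H$ and an array $X^U$ to a system on $V$,
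by \eqref{Mdef} and \eqref{forward};
\item $\Psi$, which takes a system on $V$ and arrays $X^U,\tilde X$ to an array on
$H$, by \eqref{Mdef} and \eqref{backward}.
\end{itemize}
The last two are polynomials of bounded degree, with $K^{O(1)}$ coefficients of
size $K^{O(1)}$. So there is $\Theta=K^{O(1)}$, $\Theta\geq4$, such that for
every $H$ all three maps are $\Theta$-Lipschitz within distance $\Theta^{-1}$ of
the arguments arising from $\D_H$. By Lemma~\ref{l:multipole}, for
$\varepsilon\le\Theta^{-1}$ the maps $\Phi$ and $\Psi$ can be evaluated there
within $\varepsilon$ in $|H|(\log\varepsilon^{-1})^{O(1)}$ bit operations.

Given a system $\E$ on $H$, the algorithm returns $g/d$ within $\varepsilon$ if
$|H|=1$. Otherwise it computes:
\begin{enumerate}
\item $\hat X^U$, by a recursive call on the restriction of $\E$ to $U$;
\item $\hat\E_V=\Phi(\E,\hat X^U)$, within $\varepsilon$;
\item $\hat X^V$, by a recursive call on $\hat\E_V$;
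\item the output $\hat X=\Psi(\hat\E_V,\hat X^U,\hat X^V)$, within $\varepsilon$.
\end{enumerate}
Let $m_0=\lceil\log_2n\rceil$ and $\varepsilon=\Theta^{-8m_0-8}$. We claim that if
$|H|\le2^m$ with $m\le m_0$, then
\begin{equation}\label{induction}
\|\E-\D_H\|\le\Theta^{-4m-4}\quad\Longrightarrow\quad
\|\hat X-\mathcal S(\E)\|\le\Theta^{4m}\varepsilon.
\end{equation}
It is important that the error is measured against the solution of $\E$, and not
of $\D_H$.

The claim is clear for $|H|=1$. For the induction step, let $X^U$, $\E_V$, $X^V$
be the exact intermediate results for the input $\E$, and set
$\delta=\Theta^{4m-4}\varepsilon$. The induction hypothesis gives
$\|\hat X^U-X^U\|\le\delta$, and hence $\|\hat\E_V-\E_V\|\le2\Theta\delta$. The
Lipschitz bounds give $\|\E_V-\D_V\|\le\Theta^{-4m-2}$. By the choice of
$\varepsilon$ it follows that $\|\hat\E_V-\D_V\|\le\Theta^{-4m}$, so the induction
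hypothesis also applies to the second call. Thus
\[
\|\hat X^V-X^V\|\le\delta+2\Theta^2\delta\le3\Theta^2\delta.
\]
By Lemma~\ref{l:schur}(c) we have $\mathcal S(\E)=\Psi(\E_V,X^U,X^V)$, and we
conclude that
\[
\|\hat X-\mathcal S(\E)\|\le3\Theta^3\delta+\varepsilon\le\Theta^{4m}\varepsilon.
\]
The same bounds show that all arguments stay in the neighborhoods where the
Lipschitz estimates hold. This proves \eqref{induction}.

We apply \eqref{induction} to the whole system, given within $\varepsilon$. This
yields $X$ within $2\Theta^{-4}$, and then $Y=\bg^TX$ within $K^{-1}$ if the power
in $\Theta$ is large enough. Finally $\log\varepsilon^{-1}=O(\log^2K)$, and each of
the $m_0+1$ levels of the recursion costs $n(\log K)^{O(1)}$ bit operations.
\end{proof}

\section{The proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:random}]
For $\lambda>0$ we have $Q(\lambda\bz,\bw)=\lambda Q(\bz,\bw)$. After scaling and
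doubling $p$ we may therefore assume \eqref{normal}.

For part (a) we choose the signs by Proposition~\ref{p:greedy}, with
$\Lambda=p+2$. They do not depend on the phases. By Proposition~\ref{p:reg-nls},
with probability at least $1-2^{-p-1}$ the NLS system is $K$-regular with
$\log K=O(p)$, and we may take $K\ge2^{p+1}$.

We compute $\phi_j$ and $\arg\omega_j$ from \eqref{omega}, as sums of logarithms
and arguments, to $O(p)$ digits. This takes $O(N^2)$ operations. As
$\sigma_j\phi_j\le\Lambda$, it gives the data \eqref{nls-system} with absolute
error $2^{-Cp}$, for any fixed $C$. No exponentially large number is formed,
and a very small $r_j$ is simply rounded to zero. Theorem~\ref{t:solve}(a) and
Proposition~\ref{p:nls} now give $Q$ with the required accuracy.

For part (b) we use Proposition~\ref{p:fast-signs}, whose random bits are
independent of the phases. We condition on its output and apply
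Proposition~\ref{p:reg-nls}. With probability at least $1-2^{-p}$ the system is
$K$-regular with $\log K=O(p^2)$. Its data are computed to $O(\log^2K)$ digits
by Lemma~\ref{l:multipole}, and we conclude with Theorem~\ref{t:solve}(b).

Both algorithms stop if a number exceeds the bounds established above. So the
cost estimates hold on the exceptional events as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:backward}]
Fix $(t,x)\in\Omega$. The moduli of $w_j(t,x)e^{i\vartheta_j}$ are deterministic,
and their logarithms are bounded by $2^{O(p)}$. The arguments are independent,
with densities $2^{p-1}$. We apply Theorem~\ref{t:random} with $p$ replaced by a
large multiple of $p$, and take a union bound over $\Omega$. Only the leading
digits of the $\vartheta_j$ are ever read, so only these need to be generated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:kdv}]
If all $\kappa_j$ and $c_j$ are multiplied by $\lambda>0$, then the value of $u$
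is multiplied by $\lambda^2$. After scaling and replacing $p$ by a multiple of
it, we may thus assume \eqref{normal} for the vector $h$ in \eqref{hkdv}. This
vector is computed by direct summation in part (a), and by
Lemma~\ref{l:multipole} in part (b).

We choose the signs by Proposition~\ref{p:greedy} or
Proposition~\ref{p:fast-signs}, and form the KdV system in the same way as
above. By Proposition~\ref{p:reg-kdv} it is $K$-regular, with $\log K=O(p)$ or
$\log K=O(p^2)$ respectively, and so $\|Y\|\le K^{O(1)}$. We apply
Theorem~\ref{t:solve} with a sufficiently large power of $2^pK$ in place of $K$.
Proposition~\ref{p:kdv} then gives $u$ within $2^{-p}$.
\end{proof}

\section{Aligned phases}\label{s:example}

We finish by showing that for special phases about $2N$ binary digits of the
input are needed by any method. Thus Theorem~\ref{t:random}(a) cannot hold for
all deterministic phases, even with well separated eigenvalues.

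\begin{proposition}
Let $z_j=ij$ for $1\le j\le N$, and let
$\bw(\vartheta)=(1,\dots,1,e^{i\vartheta})$. There is $\vartheta$ with
$0<\vartheta\le8N4^{-N}$ such that
\[
|Q(\bz,\bw(\vartheta))-Q(\bz,\bw(0))|=2\sqrt2\,N.
\]
\end{proposition}

\begin{proof}
In \eqref{dressing}, all $P_k$ with $k<N$ equal the projection $P$ onto $(1,1)^T$.
Hence
\[
B^{(N-1)}(z_N)=I-P+\mu P,\qquad
\mu=\prod_{k<N}\frac{N-k}{N+k}=\binom{2N-1}{N}^{-1}\le4N4^{-N}.
\]
The vector $\psi_N$ is a multiple of
$\cos(\vartheta/2)(1,1)^T-i\sin(\vartheta/2)(1,-1)^T$. For $\vartheta=0$ we get
$P_N=P$, so $(P_N)_{12}=1/2$. For $\vartheta=2\arctan\mu$, the vector
$B^{(N-1)}(z_N)\psi_N$ is a multiple of $(1-i,1+i)^T$, so $(P_N)_{12}=-i/2$. By
\eqref{Qdef} the two values of $Q$ differ by $2N(1+i)$.
\end{proof}

\end{document}
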